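\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[theorem]
\numberwithin{equation}{section}

\newcommand{\Ca}{\mathcal{C}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\vf}{\varphi}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Sharp Liouville theorems on asymptotically Calabi spaces]{Sharp Liouville theorems and the growth of harmonic functions on asymptotically Calabi spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
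We determine all exponential growth rates of harmonic functions, with their multiplicities, on a complete manifold whose metric converges to a Calabi model at infinity. Only $C^0$ convergence is assumed, with no rate and no curvature condition. This gives the optimal form of the Liouville theorem of Sun and Zhang, together with the Fredholm theory of the Laplacian for every exponential weight. We also find the exact condition on the rate of convergence under which the Liouville theorem holds at the critical growth, and we match harmonic functions with those of the model at superexponential growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Sun and Zhang \cite{SZ} proved a Liouville theorem on manifolds of nonnegative Ricci curvature which converge exponentially fast to a Calabi model. The growth allowed in their theorem is limited by the speed of that convergence. We remove both the curvature hypothesis and the dependence on the speed, and we describe the harmonic functions at and above the Liouville threshold.

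\subsection{Background}

Let $n\geq2$ and let $(D,\omega_D)$ be a compact connected Calabi--Yau manifold of complex dimension $n-1$, with Riemannian metric $g_D=\omega_D(\cdot,J\cdot)$. Let $L\to D$ be a hermitian holomorphic line bundle with curvature $-\sqrt{-1}\omega_D$. Write $Y$ for its unit circle bundle, $\p_\theta$ for the generator of the circle action, and $\Theta$ for the connection form with $\Theta(\p_\theta)=1$. The function $z=(-\log|\xi|^2)^{1/n}$ identifies $\Ca=\{\xi\in L:0<|\xi|<1\}$ with $(0,\infty)\times Y$. The \emph{Calabi model} is $\Ca$ with the K\"ahler form $\frac{n}{n+1}\sqrt{-1}\p\bar\p z^{n+1}$, whose metric is
\begin{equation}\label{e:model}
g_{\Ca}=\frac n2z^{n-1}dz^2+z\,g_D+\frac2nz^{1-n}\Theta^2 .
\end{equation}

\begin{definition}\label{d:AC}
A connected complete Riemannian manifold $(X^{2n},g)$ is \emph{$C^0$-asymptotically Calabi} if an open subset of $X$ is identified with $\{z>z_0\}\subset\Ca$, the sets $X\setminus\{z>t\}$ are compact for $t>z_0$, and
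\[
\eta(t)\equiv\sup_{z\geq t}|g-g_{\Ca}|_{g_{\Ca}}\longrightarrow0\quad\text{as }t\to\infty .
\]
It is \emph{$\delta$-asymptotically Calabi} if moreover $g-g_{\Ca}$ and all its covariant derivatives are $O(e^{-\delta z^{n/2}})$, where $\delta>0$.
\end{definition}

Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$ be the eigenvalues, with multiplicity, of the $\bar\p$-Laplacian $-\frac12\Delta_{g_D}$ on functions. This is the normalization of \cite[Section 2]{SZ}, so $\lambda_1$ is the number called $\lambda_D$ there. Put
\[
\delta_i=2\Big(\frac{\lambda_i}{n}\Big)^{\frac12},\qquad N(\epsilon)=\#\{i\geq0:\delta_i\leq\epsilon\}.
\]

The main theorem of \cite{SZ} says that if $X$ is $\delta$-asymptotically Calabi and $\Ric_g\geq0$, then a harmonic function which is $O(e^{\epsilon z^{n/2}})$ with $\epsilon<\min\{\delta,\delta_1\}$ is constant. It extends the case $n=2$ treated by Hein, Sun, Viaclovsky and Zhang \cite{HSVZ}, and it applies to the Tian--Yau spaces \cite{TY}. As noted in \cite{SZ}, the methods of Carron \cite{Carron} also give an exponential gap, of unspecified size. For $\mathrm{ALH}^*$ gravitational instantons one can choose coordinates in which $\delta$ is arbitrarily close to $\delta_1$ \cite[Proposition 3.3]{HSVZ2}. The paper \cite{HSVZ2} also constructs holomorphic functions with model asymptotics in the Calabi--Yau case.

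Slower convergence occurs naturally. For $n\geq3$, Y.~Chen \cite{Chen} constructed Calabi--Yau metrics which approach the model only at the rate $z^{-1}$, by solving the Poisson equation on $\Ca$ with polynomial weights. Mazzeo and Zhu \cite{MZ} developed a microlocal Fredholm theory on Tian--Yau spaces, for weights that are powers of $z$.

\subsection{Main results}

For a function $u$ on $X$ let $M_u(t)=\max_{z=t}|u|$.

\begin{theorem}\label{t:liouville}
Let $(X^{2n},g)$ be $C^0$-asymptotically Calabi.
\begin{enumerate}
\item For every harmonic function $u\not\equiv0$, the limit $\gamma(u)=\lim_{t\to\infty}t^{-n/2}\log M_u(t)$ exists and belongs to $\{\delta_0,\delta_1,\delta_2,\dots\}\cup\{\infty\}$.
\item For every $\epsilon\geq0$, the harmonic functions with $\gamma(u)\leq\epsilon$, together with $0$, form a vector space of dimension exactly $N(\epsilon)$.
\item Let $\epsilon<\delta_1$. If a harmonic function satisfies $u\leq e^{\epsilon z^{n/2}}$ on a sequence of level sets of $z$ tending to infinity, then it is constant.
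\end{enumerate}
\end{theorem}

\begin{remark}
By (2), the threshold $\delta_1$ is attained on every such $X$, including the spaces of \cite{TY} and \cite{Chen}. The hypothesis $\eta\to0$ cannot be replaced by the smallness of $\eta$; see Remark \ref{r:constant}.
\end{remark}

Sun and Zhang asked for a Fredholm theory of the Laplacian on these spaces. The next theorem supplies it for exponential weights. Extend $z$ to a positive smooth function on $X$. For $\epsilon\in\dR$ let $H^1_\epsilon$ be the space of functions with
\[
\int_X\big(|du|_g^2+z^{-1}u^2\big)e^{-2\epsilon z^{n/2}}\dvol_g<\infty,
\]
and let $H^{-1}_\epsilon$ be the dual of $H^1_{-\epsilon}$.

\begin{theorem}\label{t:fredholm}
Let $(X^{2n},g)$ be $C^0$-asymptotically Calabi. Then $\Delta_g:H^1_\epsilon\to H^{-1}_\epsilon$ is Fredholm if and only if $|\epsilon|\notin\{\delta_0,\delta_1,\dots\}$. For such $\epsilon>0$ it is surjective, with kernel of dimension $N(\epsilon)$. For such $\epsilon<0$ it is injective, with cokernel of dimension $N(-\epsilon)$.
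\end{theorem}

At the critical rates the size of $\eta$ matters, and we determine exactly how. Put
\[
w_i(z)=z^{-\frac{n-2}{4}}e^{\delta_iz^{n/2}},\qquad i\geq1 .
\]

\begin{theorem}\label{t:endpoint}
Let $(X^{2n},g)$ be $C^0$-asymptotically Calabi.
\begin{enumerate}
\item Suppose that
\begin{equation}\label{e:dini}
\int^\infty\eta(z)\,z^{\frac n2-1}dz<\infty .
\end{equation}
If $u$ is harmonic and $\gamma(u)=\delta_i>0$, then $u/w_i$ converges uniformly on $Y$, as $z\to\infty$, to the pullback of a nonzero $\lambda_i$-eigenfunction on $D$. Every such eigenfunction occurs. In particular, a harmonic function with $\liminf_{z\to\infty}M_u(z)/w_1(z)=0$ is constant, and there are nonconstant harmonic functions which are $O(w_1)$.
\item Let $\eta_0$ be any positive nonincreasing function for which the integral in \eqref{e:dini} diverges. Then $X$ carries a complete metric $g'$, with $|g'-g_{\Ca}|_{g_{\Ca}}\leq\eta_0(z)$ near infinity, which has a nonconstant harmonic function $u=o(w_1)$.
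\end{enumerate}
\end{theorem}

Condition \eqref{e:dini} holds on every $\delta$-asymptotically Calabi space, so $w_1$ is the exact Liouville threshold in the setting of \cite{SZ}.

We deduce Theorem \ref{t:endpoint}(1) from a result which also treats functions with $\gamma(u)=\infty$. A function of large $z$ is \emph{logarithmico-exponential} if it is built from $z$ and real constants by finitely many arithmetic operations, exponentials and logarithms. Call such a function $w$ an \emph{admissible weight} if $w\geq e^{cz^{n/2}}$ for some $c>0$ and all large $z$. Let $\mathcal H_w(X)$ be the space of harmonic functions on $X$ with $\|u(z,\cdot)\|_{L^2(Y)}=O(w)$. Let $\mathcal H_w(\Ca)$ be the corresponding space on $\{z^n\geq n/2\}\subset\Ca$, with zero Neumann data on the boundary. The latter space is explicit; see \eqref{e:model-harmonic} and \eqref{e:G-asymp}.

\begin{theorem}\label{t:asymptotic}
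Let $(X^{2n},g)$ be $C^0$-asymptotically Calabi, and let $w$ be an admissible weight with
\begin{equation}\label{e:dini-w}
\int^\infty\eta\,d\log w<\infty .
\end{equation}
Then there is a linear bijection $\mathcal T:\mathcal H_w(\Ca)\to\mathcal H_w(X)$ such that
\[
\|(\mathcal Th-h)(z,\cdot)\|_{L^2(Y)}=o(w(z))\qquad\text{for every }h\in\mathcal H_w(\Ca).
\]
\end{theorem}

\begin{remark}
On a $\delta$-asymptotically Calabi space this covers $w=z^b\exp(\epsilon z^p)$ for all $b\in\dR$, $\epsilon>0$ and $p\geq n/2$. In particular it covers polynomial growth in $1/|\xi|$, where the spaces are infinite dimensional. When $w$ is the growth of any single mode of the model, condition \eqref{e:dini-w} on $\eta$ cannot be weakened; see Proposition \ref{p:example}.
\end{remark}

The proofs use several known ideas. Separation of variables on $\Ca$ and the use of local covers come from \cite{HSVZ,SZ}. Theorems of the above kind are classical on cylindrical ends \cite{MP,LM,KM}. The way we choose limits of integration goes back to Levinson's theorem \cite{Levinson}, and moving harmonic functions between manifolds with a common end is a standard device in potential theory; compare \cite{LT}.

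The difference from a cylinder is that the circle fibers collapse, so the cross-sectional operator has no limit, and infinitely many modes may cross a superexponential weight. We keep the equation in divergence form and reduce it to first order by an inequality which holds with constant one for every mode. This replaces the uniform estimates for special functions in \cite{SZ}, and no derivative of $g$ ever appears. The Bochner argument of \cite{SZ} is replaced by the vanishing of the flux through the end.

Section \ref{s:reduction} contains the reduction to first order, and Section \ref{s:ode} compares the modes with a weight. Section \ref{s:transfer} relates solutions on $X$ to solutions on the model. Theorems \ref{t:fredholm} and \ref{t:liouville} are proved in Sections \ref{s:poisson} and \ref{s:liouville}. Section \ref{s:asymptotic} proves Theorem \ref{t:asymptotic}, and Section \ref{s:endpoint} proves Theorem \ref{t:endpoint}.

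We use the following conventions.
\begin{itemize}
\item Functions are real valued, and $f\sim f'$ means that the ratio tends to $1$.
\item $dy$ is the volume measure of $(Y,g_D+\Theta^2)$, scaled to have mass one.
\item $C$ and $c$ are positive constants which may change from line to line. They do not depend on the mode $k$.
\end{itemize}

\section{Separation of variables and reduction to first order}\label{s:reduction}

Put $s=\sqrt{2/n}\,z^{n/2}$ and $a=1-\frac2n\in[0,1)$. From now on $\eta$, $M_u$ and all weights are regarded as functions of $s$. We write $\epsilon z^{n/2}=\beta s$, so that $\delta_i$ corresponds to $\beta_i=\sqrt{2\lambda_i}$. By \eqref{e:model},
\[
g_{\Ca}=z\hat g,\qquad \hat g=ds^2+g_D+\frac{4}{n^2s^2}\Theta^2,\qquad \dvol_{g_{\Ca}}=c_0z\,dm,\qquad dm=s^a\,ds\,dy,
\]
for a constant $c_0>0$. Gradients and pointwise norms will be taken with respect to $\hat g$. We write $\|u(s)\|$ for the norm of $|u(s,\cdot)|$ in $L^2(Y,dy)$.

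Let $Z=[1,\infty)\times Y=\{z^n\geq n/2\}$. Fix a large $s_0$, so that $\{s\geq s_0\}$ is a subset of both $X$ and $Z$. Extend $\hat g$, $dm$ and $s$ smoothly to $X$, with $1\leq s<s_0$ on the rest of $X$. Then
\[
\langle du,d\psi\rangle_g\dvol_g=c_0\langle A\nabla u,\nabla\psi\rangle\,dm ,
\]
where $A$ is symmetric and uniformly elliptic, and $|A-I|\leq C\eta$ on $\{s\geq s_0\}$. For $S\geq s_0$ we define on $Z$
\[
B_S=\mathbf 1_{\{s>S\}}(I-A),\qquad A_S=I-B_S .
\]
Thus $A_S$ equals $A$ near infinity, and is uniformly close to $I$ when $S$ is large.

Let $P$ be one of the coefficient fields $A$ (on $X$), $A_S$ or $I$ (on $Z$), and let $F$ be a vector field in $L^2_{loc}$. We say that $u\in H^1_{loc}$ solves $\Div(P\nabla u)=\Div F$ if
\[
\int\langle P\nabla u-F,\nabla\psi\rangle\,dm=0
\]
for all compactly supported $\psi\in H^1$. On $Z$ we do not require $\psi$ to vanish at $s=1$, so a Neumann condition is included. If $F=0$ we call $u$ \emph{$P$-harmonic}.

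\begin{lemma}\label{l:cacc}
Let $\chi(s)>0$ be locally Lipschitz with $|\chi'|\leq C\nu\chi$, where $\nu(s)\geq c$. If $\Div(P\nabla u)=\Div F$ on $Z$, then
\begin{equation}\label{e:cacc}
\int_Z\chi|\nabla u|^2dm\leq C\int_Z\chi\,(\nu^2u^2+|F|^2)\,dm .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta_T(s)$ equal $1$ for $s\leq T$, equal $0$ for $s\geq2T$, and be linear in between. Test the equation with $\chi\zeta_T^2u$, use $|\zeta_T'|\leq C\nu$ and the Cauchy--Schwarz inequality, and let $T\to\infty$.
\end{proof}

The Laplacian of $(Y,g_D+\Theta^2)$ is the sum of the commuting operators $\Delta_H$ and $\p_\theta^2$, where $\Delta_H$ is the horizontal Laplacian. Hence $L^2(Y)$ has an orthonormal basis $\vf_0=1,\vf_1,\vf_2,\dots$ with
\[
-\Delta_H\vf_k=\mu_k\vf_k,\qquad-\p_\theta^2\vf_k=j_k^2\vf_k,\qquad\mu_k\geq0,\quad j_k\in\{0,1,2,\dots\},
\]
and $\mu_k+j_k^2\to\infty$. The $\vf_k$ with $j_k=0$ form an eigenbasis on $D$, and the corresponding $\mu_k$ are the numbers $\beta_i^2$. For $u=\sum_ku_k(s)\vf_k$ we have
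\[
\|\nabla u(s)\|^2=\sum_k\big(u_k'^2+q_ku_k^2\big),\qquad q_k(s)=\mu_k+\frac{n^2j_k^2}{4}s^2 .
\]
Let $G_k$ be the solution of
\begin{equation}\label{e:G}
(s^aG_k')'=s^aq_kG_k,\qquad G_k(1)=1,\quad G_k'(1)=0 .
\end{equation}
It is positive and nondecreasing. Its logarithmic derivative $\rho_k=G_k'/G_k$ satisfies
\begin{equation}\label{e:riccati}
\rho_k'+\frac as\rho_k=q_k-\rho_k^2,\qquad\rho_k(1)=0 .
\end{equation}

\begin{proposition}\label{p:first-order}
To each vector field $F\in L^2_{loc}(Z)$ one can assign functions $f_k\in L^2_{loc}[1,\infty)$, linearly in $F$, with the following properties.
\begin{enumerate}
\item A function $u\in H^1_{loc}(Z)$ solves $\Div\nabla u=\Div F$ if and only if
\begin{equation}\label{e:first-order}
u_k'-\rho_ku_k=f_k\quad\text{for all }k .
\end{equation}
\item For every nonincreasing function $\chi(s)\geq0$,
\begin{equation}\label{e:key}
\sum_k\int_1^\infty\chi f_k^2\,s^ads\leq\int_Z\chi|F|^2dm .
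\end{equation}
\item Suppose that functions $u_k$ satisfy \eqref{e:first-order}, and that the right side of \eqref{e:cacc} is finite for $u=\sum u_k\vf_k$ and some $\chi,\nu$ as in Lemma \ref{l:cacc}. Then $u\in H^1_{loc}(Z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For each $s$, the vector fields $\vf_k\p_s$ ($k\geq0$) and $q_k^{-1/2}\nabla\vf_k$ ($k\geq1$) are orthonormal in $L^2(Y)$. Let $F^0_k(s)$ and $F^1_k(s)$ be the corresponding coefficients of $F$, with $F_0^1=0$, and let $F_k$ be the projection of $F$ onto the fields of index $k$. Bessel's inequality gives $\sum_k\|F_k(s)\|^2\leq\|F(s)\|^2$. Expanding the test function, we see that $\Div\nabla u=\Div F$ is equivalent to
\begin{equation}\label{e:mode}
\int_1^\infty(u_k'\psi'+q_ku_k\psi)s^ads=\int_1^\infty(F_k^0\psi'+\sqrt{q_k}F^1_k\psi)s^ads
\end{equation}
for all $k$ and all compactly supported $\psi\in H^1[1,\infty)$. By \eqref{e:riccati} and an integration by parts we have Jacobi's identity
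\begin{equation}\label{e:jacobi}
\int_1^\infty(u_k'\psi'+q_ku_k\psi)s^ads=\int_1^\infty(u_k'-\rho_ku_k)(\psi'-\rho_k\psi)s^ads .
\end{equation}
There is no boundary term because $\rho_k(1)=0$.

Let $V_T$ be the space of $\psi\in H^1[1,\infty)$ which vanish on $[T,\infty)$, with squared norm $\int(\psi'^2+q_k\psi^2)s^ads$. The map $\psi\mapsto\psi'-\rho_k\psi=G_k(\psi/G_k)'$ sends $V_T$ onto $L^2([1,T],s^ads)$, and it is an isometry by \eqref{e:jacobi}. By the Riesz theorem there is a unique $f_k$ on $[1,T]$ such that the right side of \eqref{e:mode} equals $\int f_k(\psi'-\rho_k\psi)s^ads$ for all $\psi\in V_T$. Moreover
\[
\int_1^Tf_k^2\,s^ads\leq\int_1^T\|F_k(s)\|^2s^ads .
\]
By uniqueness $f_k$ does not depend on $T$, and (1) follows. Summing over $k$ gives \eqref{e:key} for $\chi=\mathbf 1_{[1,T]}$, and also for $T=\infty$. The layer cake formula then gives (2).

In (3), each $u_k\vf_k$ solves the equation with $F_k$ in place of $F$. Apply Lemma \ref{l:cacc} to each of them and sum over $k$. This shows that the series converges in $H^1_{loc}$.
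\end{proof}

In particular, the $I$-harmonic functions on $Z$ are the locally convergent series
\begin{equation}\label{e:model-harmonic}
h=\sum_kc_kG_k\vf_k,\qquad c_k\in\dR .
\end{equation}
For any $s_k\in[1,\infty]$, equation \eqref{e:first-order} has the solution
\begin{equation}\label{e:solution}
u_k(s)=G_k(s)\int_{s_k}^s\frac{f_k(\sigma)}{G_k(\sigma)}\,d\sigma ,
\end{equation}
provided the integral converges. The next section shows how to choose $s_k$.

\section{The growing solutions: uniform estimates}\label{s:ode}

\begin{lemma}\label{l:rho}
We have $0\leq\rho_k\leq\sqrt{q_k}$. If $\kappa>0$, $T\geq1$ and $q_k(T)\geq\kappa^2$, then
\begin{equation}\label{e:rho-lower}
\rho_k(s)\geq\kappa\big(1-e^{-\kappa(s-T)}\big)-\frac1T\qquad\text{for }s\geq T .
\end{equation}
Consequently $\rho_k(s)\to\infty$ as $k\to\infty$ for each $s>1$, and $\rho_k\sim\sqrt{q_k}$ as $s\to\infty$ for each $k\geq1$.
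\end{lemma}

\begin{proof}
Wherever $\rho_k>\sqrt{q_k}$, equation \eqref{e:riccati} gives $\rho_k'<0$. Since $q_k$ is nondecreasing and $\rho_k(1)=0$, this never happens.

Let $l(s)$ be the right side of \eqref{e:rho-lower}. Then $l(T)<0$, $l<\kappa$, and $l'=\kappa(\kappa-l)-\kappa/T$. At any $s\geq T$ where $\rho_k<l$, equation \eqref{e:riccati} gives $\rho_k'\geq\kappa(\kappa-\rho_k)-\kappa/T>l'$. Hence $\rho_k$ cannot fall below $l$. For the last two claims take $\kappa^2=q_k(T)$, with $T=1$ and $T=s-\sqrt s$ respectively.
\end{proof}

In the variable $z$, equation \eqref{e:G} reads $G_{zz}=(\frac{n\mu_k}2+\frac{n^2j_k^2}{4}z^n)z^{n-2}G$. For each fixed $k\geq1$ it has one solution tending to zero and one growing solution, with asymptotics given in \cite[Lemmas 3.2 and 4.2]{SZ}. Since $G_k\geq1$, those lemmas give constants $b_k>0$ with
\begin{equation}\label{e:G-asymp}
G_k\sim
\begin{cases}
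b_k\,z^{-\frac{n-2}4}e^{\sqrt{2\mu_k/n}\,z^{n/2}},&j_k=0,\\[2pt]
b_k\,z^{\frac{\mu_k}{2j_k}-\frac{n-1}2}e^{j_kz^n/2},&j_k\geq1 .
\end{cases}
\end{equation}
We will not need any uniformity in \eqref{e:G-asymp}.

We first compare the $G_k$ with a noncritical exponential weight.

\begin{lemma}\label{l:dichotomy}
Let $\beta>0$ with $\beta\notin\{\beta_i\}$, and put $R_k=s^{a/2}e^{-\beta s}G_k$. Let $s_k=1$ if $j_k=0$ and $\mu_k<\beta^2$, and let $s_k=\infty$ otherwise. Then
\[
R_k(s)\leq Ce^{-c|s-\sigma|}R_k(\sigma)\qquad\text{whenever $\sigma$ lies between $s_k$ and $s$.}
\]
\end{lemma}

\begin{proof}
We have $(\log R_k)'=\rho_k+\frac a{2s}-\beta$. For the finitely many $k$ with $s_k=1$ we have $\rho_k\leq\sqrt{\mu_k}<\beta$, and the claim follows.

For the other $k$ there is a single $\kappa>\beta$ such that $q_k(T)\geq\kappa^2$ whenever $T\geq\max\{1,\kappa\}$. Choose such a $T$ with $1/T<(\kappa-\beta)/2$. By \eqref{e:rho-lower} there is $T'$, independent of $k$, such that $(\log R_k)'\geq c$ on $[T',\infty)$. On $[1,T']$ we have $(\log R_k)'\geq-\beta$. Now integrate.
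\end{proof}

Next let $w$ be an admissible weight and put $\nu=w'/w$. We use Hardy's theorem \cite{Hardy}: logarithmico-exponential functions are closed under differentiation, and each of them is eventually positive, eventually negative or eventually zero. Hence each is eventually monotone. The class is the same in the variables $z$ and $s$.

It follows that $\nu$ has a limit in $(0,\infty]$. The function $(1/\nu)'$ also has a limit, which is zero because $1/\nu$ is bounded. After changing $w$ on a bounded interval, we may therefore assume that $w$ is smooth and positive on $[1,\infty)$ and that
\begin{equation}\label{e:nu}
\nu\geq c,\qquad|\nu'|\leq C\nu^2,\qquad \nu w\text{ is nondecreasing for large }s .
\end{equation}
The next lemma says that, up to a uniform constant, each ratio $G_k/w$ has a single peak.

\begin{lemma}\label{l:peak}
Let $w$ be admissible and put $R_k=G_k/w$. There are $s_k\in[1,\infty]$ such that
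\begin{equation}\label{e:peak}
R_k(s)\leq CR_k(\sigma)\qquad\text{whenever $\sigma$ lies between $s_k$ and $s$,}
\end{equation}
and such that $R_k(s)\to0$ as $s\to\infty$ if $s_k<\infty$.
\end{lemma}

\begin{proof}
Put $Q=\nu'+\nu^2+a\nu/s$ and $\mathcal W_k=s^aG_kw\,(\rho_k-\nu)$. Then
\begin{equation}\label{e:wronskian}
R_k'=\frac{\mathcal W_k}{s^aw^2},\qquad\mathcal W_k'=s^aG_kw\,(q_k-Q).
\end{equation}
For fixed $k$, the function $q_k-Q$ eventually has one sign. So $\mathcal W_k$ is eventually monotone, and hence so is $R_k$. Take $s_k=1$ if $R_k\to0$ and $s_k=\infty$ otherwise. This proves the lemma with a constant depending on $k$, so we may discard finitely many $k$. We discard those for which $R_k$ has a finite positive limit. By \eqref{e:G-asymp} they all have the same pair $(\mu_k,j_k)$, so there are finitely many.

We claim that there is $T>1$ such that, for all but finitely many $k$, there is $t_k\in[T,\infty]$ with $q_k\geq Q$ on $[T,t_k)$ and $q_k\leq Q$ on $(t_k,\infty)$. If $Q/s^2$ is eventually nondecreasing, then $(q_k-Q)/s^2$ is nonincreasing on a half line independent of $k$, and the claim holds.

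Otherwise $Q\leq Cs^2$, so there is $J$ such that $q_k\geq Q$ whenever $j_k>J$. Choose $T$ so that each function $Q_j=Q-n^2j^2s^2/4$, $0\leq j\leq J$, is monotone on $[T,\infty)$. Let $j_k=j\leq J$, so that $q_k-Q=\mu_k-Q_j$. If $Q_j$ is nondecreasing, then $q_k-Q$ is nonincreasing. If $Q_j$ is nonincreasing, then $q_k\geq Q$ on $[T,\infty)$ as soon as $\mu_k\geq Q_j(T)$, and this excludes only finitely many $k$. The claim follows.

By Lemma \ref{l:rho} we have $\mathcal W_k(T)>0$ for all but finitely many $k$. For these $k$, the claim and \eqref{e:wronskian} show that on $[T,\infty)$ the function $\mathcal W_k$ starts positive, is nondecreasing up to $t_k$, and is nonincreasing afterwards. So there is $s_k\in(T,\infty]$ such that $R_k$ is nondecreasing on $[T,s_k)$ and nonincreasing on $(s_k,\infty)$. On $[1,T]$ the function $G_k$ is nondecreasing and $w$ lies between two positive constants. This proves \eqref{e:peak}. If $s_k<\infty$, then $R_k$ has a finite limit, which is zero because $k$ was not discarded.
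\end{proof}

\section{Local estimates and passage to the complete space}\label{s:transfer}

The two lemmas of this section use only the uniform ellipticity of $A$.

\begin{lemma}\label{l:local}
There are $C$ and $\alpha>0$ with the following property. If $T$ is large and $u$ is harmonic on $\{|s-T|<1\}\subset X$, then
\[
\|u(T,\cdot)\|_{C^{0,\alpha}(Y)}^2\leq C\int_{T-1}^{T+1}\|u(s)\|^2ds .
\]
If moreover $u\geq0$, then $\max_{s=T}u\leq C\min_{s=T}u$.
\end{lemma}

\begin{proof}
Choose finitely many coordinate balls $U\subset D$ over which $Y$ is trivial, such that the concentric half balls cover $D$. Over $U$ write $\Theta=d\theta+\Theta_0$. Unwrap the circle and put $\tau=2\theta/(nT)$. On $(T-1,T+1)\times U\times\dR$ we then have
\[
\hat g=ds^2+g_D+\frac{T^2}{s^2}\Big(d\tau+\frac2{nT}\Theta_0\Big)^2 .
\]
This metric is uniformly equivalent to the Euclidean one, and a constant multiple of $dm$ is uniformly equivalent to Lebesgue measure. So the lift of $u$ solves a divergence form equation with ellipticity constants independent of $T$.

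Apply the interior H\"older estimate and the Harnack inequality of De Giorgi, Nash and Moser \cite[Theorems 8.24 and 8.20]{GT} on the box $|\tau|<1$. The lift has period $4\pi/(nT)<1$ in $\tau$. Hence the region $|\tau|\leq\frac12$ covers each whole fiber, and the mean of $u^2$ over $|\tau|<1$ is at most twice its mean over a period. Since $D$ is connected, both statements follow.
\end{proof}

We say that $v$ has \emph{finite energy} on a set if $\int|\nabla v|^2dm<\infty$ there. If $v$ has finite energy on $\{s>S\}$, then integration in $s$ and the bound $s^a\geq1$ give
\begin{equation}\label{e:slow}
\|v(s)\|=O(\sqrt s).
\end{equation}

\begin{lemma}\label{l:transfer}
Let $S\geq s_0$, and let vector fields in $L^2_{loc}$ be given on $X$ and on $Z$ which agree on $\{s>S\}$. Denote both by $F$. For every solution of one of the equations
\[
\Div(A\nabla u)=\Div F\ \text{ on }X,\qquad\Div(A_S\nabla u)=\Div F\ \text{ on }Z,
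\]
there is a solution of the other such that their difference has finite energy on $\{s>S\}$. It is unique up to an additive constant.

In particular, there is a linear bijection $\mathcal P$ from the $A_S$-harmonic functions on $Z$ to the harmonic functions on $X$ such that $\mathcal P1=1$ and $\mathcal Pu-u$ has finite energy on $\{s>S\}$.
\end{lemma}

\begin{proof}
Let $u$ be a solution on $\Sigma\in\{X,Z\}$. Let $\Sigma'$ be the other space and $P$ its coefficient field. Let $\zeta(s)$ be a cutoff equal to $0$ for $s\leq S$ and to $1$ for $s\geq S+1$. For compactly supported $\psi$ on $\Sigma'$ put
\[
\ell(\psi)=\int_{\Sigma'}\langle F-P\nabla(\zeta u),\nabla\psi\rangle\,dm .
\]
This vanishes if $\psi$ is supported in $\{s\geq S+1\}$. Thus $\ell(\psi)=\ell(\psi_0\psi)$, where $\psi_0(s)$ is a cutoff equal to $1$ for $s\leq S+1$ and to $0$ for $s\geq S+2$.

Now $\nabla\psi_0$ is supported where $\zeta=1$, and $\psi_0$ is also a test function on $\Sigma$. Therefore $\ell(\psi_0)=0$. The Poincar\'e inequality on the compact connected set $\{s\leq S+2\}\subset\Sigma'$ then shows that $\psi\mapsto\ell(\psi_0\psi)$ is bounded on the Hilbert space of finite energy functions on $\Sigma'$ modulo constants. By the Riesz theorem there is $v$ of finite energy with $\int\langle P\nabla v,\nabla\psi\rangle dm=\ell(\psi)$ for all test functions $\psi$. Then $\zeta u+v$ is the required solution.

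For uniqueness, let $v$ be $P$-harmonic on $\Sigma'$ with finite energy. Let $v_M$ be its truncation at heights $\pm M$, and let $\zeta_T$ be as in the proof of Lemma \ref{l:cacc}. Testing with $\zeta_Tv_M$ gives
\[
\int\zeta_T|\nabla v_M|^2dm\leq CM\Big(\int|\nabla v|^2dm\Big)^{\frac12}\Big(\int|\nabla\zeta_T|^2dm\Big)^{\frac12}.
\]
The last integral is $O(T^{a-1})$, which tends to zero because $a<1$. So every $v_M$ is constant, and hence so is $v$. Finally, define $\mathcal P$ by requiring $\mathcal Pu-u$ to have mean zero on $\{s=S\}$.
\end{proof}

\section{The Poisson equation with exponential weights}\label{s:poisson}

On $X$ or $Z$, let $\sL_\beta$ be the $L^2$ space of the measure $e^{-2\beta s}dm$, and let $\sH_\beta$ be the space of $u$ with $u,\nabla u\in\sL_\beta$. Then $\sH_\beta(X)=H^1_\epsilon$ with equivalent norms. Since $|\nabla s|$ is bounded, $C_c^\infty(X)$ is dense in $\sH_\beta(X)$. Let $\mathcal K_\beta$ be the space of harmonic functions in $\sH_\beta(X)$.

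\begin{proposition}\label{p:poisson}
Let $\beta>0$ with $\beta\notin\{\beta_i\}$. Then $\dim\mathcal K_\beta=\#\{i:\beta_i<\beta\}$, and for every $F\in\sL_\beta(X)$ the equation $\Div(A\nabla u)=\Div F$ has a solution in $\sH_\beta(X)$.
\end{proposition}

\begin{proof}
We begin on the model. Given $F\in\sL_\beta(Z)$, define $u_k$ by \eqref{e:solution}, with $s_k$ as in Lemma \ref{l:dichotomy}. That lemma gives
\[
s^{a/2}e^{-\beta s}|u_k(s)|\leq C\int_1^\infty e^{-c|s-\sigma|}\sigma^{a/2}e^{-\beta\sigma}|f_k(\sigma)|\,d\sigma .
\]
Put $\mathcal RF=\sum u_k\vf_k$. Young's inequality and \eqref{e:key} with $\chi=e^{-2\beta s}$ give $\|\mathcal RF\|_{\sL_\beta}\leq C\|F\|_{\sL_\beta}$. By Proposition \ref{p:first-order} and Lemma \ref{l:cacc}, the operator $\mathcal R:\sL_\beta(Z)\to\sH_\beta(Z)$ is bounded and $\Div\nabla\mathcal RF=\Div F$. By \eqref{e:model-harmonic} and Lemma \ref{l:dichotomy}, the $I$-harmonic functions in $\sH_\beta(Z)$ are spanned by the $G_k\vf_k$ with $j_k=0$ and $\mu_k<\beta^2$. There are $\#\{i:\beta_i<\beta\}$ of these.

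Next put $Ku=\mathcal R(B_S\nabla u)$. The norm of $K$ on $\sH_\beta(Z)$ is at most $C\eta(S)$, with $C$ independent of $S$. Fix $S$ so large that $1-K$ is invertible. A function $u\in\sH_\beta(Z)$ solves $\Div(A_S\nabla u)=\Div F$ if and only if $(1-K)u-\mathcal RF$ is $I$-harmonic. Thus $(1-K)^{-1}\mathcal RF$ is a solution, and $1-K$ maps the $A_S$-harmonic functions in $\sH_\beta(Z)$ bijectively onto the $I$-harmonic ones. This proves both statements for $(Z,A_S)$.

By \eqref{e:slow}, a function of finite energy on $\{s>S\}$ has finite $\sH_\beta$ norm there. So Lemma \ref{l:transfer} carries both statements over to $X$, where for $F\in\sL_\beta(X)$ we use the field $\mathbf 1_{\{s>S\}}F$ on $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fredholm}]
Let $\beta>0$ and $\psi\in C_c^\infty(X)$. Integrating $\p_s(\psi^2e^{2\beta s}s^a)$ over $\{s\geq s_0\}$ gives
\[
\|\psi(s_0)\|^2+2\beta\int_{s\geq s_0}\psi^2e^{2\beta s}dm\leq2\int_{s\geq s_0}|\psi\,\p_s\psi|\,e^{2\beta s}dm .
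\]
Together with the Poincar\'e inequality on the compact part, this shows that $\|\psi\|_{\sH_{-\beta}}\leq C\|\nabla\psi\|_{\sL_{-\beta}}$. Hence every element of $H^{-1}_\epsilon$ has the form $\psi\mapsto\int\langle F,\nabla\psi\rangle dm$ with $F\in\sL_\beta(X)$. Proposition \ref{p:poisson} now gives the statement for noncritical $\epsilon>0$. The operator with weight $-\epsilon$ is the adjoint of the one with weight $\epsilon$, which gives the statement for noncritical $\epsilon<0$.

Finally, the conjugated operator $e^{-\beta s}\Delta_ge^{\beta s}:H^1_0\to H^{-1}_0$ corresponds to the bilinear form
\[
-c_0\int_X\langle A(\nabla u+\beta u\nabla s),\nabla\psi-\beta\psi\nabla s\rangle\,dm ,
\]
so it is norm continuous in $\beta$. If it were Fredholm at $\pm\beta_i$, its index would be constant nearby. We have just shown that the index jumps at each of these points, including $0$.
\end{proof}

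\section{Proof of the Liouville theorem}\label{s:liouville}

The following lemma turns a bound along a sequence of level sets into a global one.

\begin{lemma}\label{l:sequence}
Let $\beta>0$ with $\beta\notin\{\beta_i\}$, and let $u$ be harmonic on $X$. If $u\in\mathcal K_\beta$, then $M_u=O(e^{\beta s})$. If $\liminf_{s\to\infty}s^{-1}\log M_u(s)<\beta$, then $u\in\mathcal K_\beta$.
\end{lemma}

\begin{proof}
The first statement follows from Lemma \ref{l:local}. For the second, choose $\beta'<\beta$ and $T_l\to\infty$ with $M_u(T_l)\leq e^{\beta'T_l}$. By the maximum principle $|u|\leq e^{\beta'T_l}$ on $\{s\leq T_l\}$. The usual Caccioppoli inequality then gives
\[
\int_{T_l-2\leq s\leq T_l-1}(u^2+|\nabla u|^2)e^{-2\beta s}dm\leq CT_l^ae^{2(\beta'-\beta)T_l}\longrightarrow0 .
\]
Let $\zeta_l(s)$ equal $1$ for $s\leq T_l-2$, equal $0$ for $s\geq T_l-1$, and be linear in between. Since $u$ is harmonic,
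\[
\int\langle A\nabla(\zeta_lu),\nabla\psi\rangle dm=\int\big(u\langle A\nabla\zeta_l,\nabla\psi\rangle-\psi\langle A\nabla u,\nabla\zeta_l\rangle\big)dm .
\]
Hence $\Delta_g(\zeta_lu)\to0$ in $H^{-1}_\epsilon$. By Theorem \ref{t:fredholm} and the open mapping theorem, there are $h_l\in\mathcal K_\beta$ with $\zeta_lu-h_l\to0$ in $\sH_\beta(X)$. Thus $h_l\to u$ in $L^2_{loc}$. The space $\mathcal K_\beta$ is finite dimensional, hence closed in $L^2_{loc}$, so $u\in\mathcal K_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:liouville}]
Let $u\not\equiv0$ be harmonic. By the maximum principle $M_u$ is eventually positive and nondecreasing, so $\liminf s^{-1}\log M_u\geq0$. By Lemma \ref{l:sequence}, every noncritical $\beta$ which exceeds this lower limit is at least the upper limit. Hence the limit exists in $[0,\infty]$.

For $b\geq0$ let $V_b$ consist of $0$ and the harmonic functions whose limit is at most $b$. Consider the numbers $\beta>b$ such that $(b,\beta]$ contains no $\beta_i$. The corresponding spaces $\mathcal K_\beta$ are nested and all have dimension $\#\{i:\beta_i\leq b\}$, so they coincide. Lemma \ref{l:sequence} gives $V_b\subset\mathcal K_\beta\subset V_\beta$. Letting $\beta\downarrow b$ shows that $V_b$ is this common space, which proves (2). If $b\notin\{\beta_i\}$, then (2) gives $V_b=V_{b'}$ for some $b'<b$. So $b$ is not the limit for any $u$, which proves (1).

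For (3), fix $p\in X$ and put $v=u-u(p)$. There are $\beta\in(0,\beta_1)$ and arbitrarily large $T$ such that $M^+\equiv\max_{s=T}v\leq e^{\beta T}$. The harmonic function $M^+-v$ is nonnegative on $\{s\leq T\}$ and equals $M^+$ at $p$. So its minimum on $\{s=T-1\}$ is at most $M^+$, and the Harnack inequality of Lemma \ref{l:local} gives $M_v(T-1)\leq CM^+$. Thus $v\in V_\beta$. This space has dimension one, so it consists of the constants.
\end{proof}

\section{Asymptotics of harmonic functions}\label{s:asymptotic}

For a critical or superexponential weight, Lemma \ref{l:dichotomy} is no longer available. We use Lemma \ref{l:peak} instead, and we put $\eta$ into the norm so that the estimates can still be summed over the modes.

\begin{proof}[Proof of Theorem \ref{t:asymptotic}]
We normalize $w$ as in \eqref{e:nu}. The proof has three steps.

\emph{Step 1: a regular majorant of $\eta$.} Extend $\eta$ to a nonincreasing function on $[1,\infty)$ with $0<\eta(1)<\infty$, and put
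\[
\bar\eta(s)=\frac1{w(s)}\Big(\eta(1)w(1)+\int_1^s\eta\,w'\,d\sigma\Big).
\]
Then $\bar\eta>0$, $\bar\eta\geq\eta$, and $\bar\eta w$ is nondecreasing. Almost everywhere we have $\bar\eta'=\nu(\eta-\bar\eta)$, which lies in $[-\nu\bar\eta,0]$. Integrating this identity and using \eqref{e:dini-w} gives
\[
\int_1^\infty\bar\eta\nu\,ds\leq\eta(1)+\int_1^\infty\eta\nu\,ds<\infty .
\]
Hence $E(S)\equiv\int_S^\infty\bar\eta\nu\,ds$ tends to zero as $S\to\infty$. So does $\bar\eta(S)$, because $\bar\eta$ is nonincreasing and $\nu\geq c$.

Let $\mathcal B$ be the Banach space of $v\in H^1_{loc}(Z)$ with
\[
\|v\|_{\mathcal B}^2\equiv\sup_{s\geq1}\frac{\|v(s)\|^2}{w(s)^2}+\int_1^\infty\frac{\bar\eta}{\nu w^2}\|\nabla v(s)\|^2ds<\infty .
\]
By \eqref{e:nu}, the function $\chi=\bar\eta/(s^a\nu w^2)$ satisfies $|\chi'|\leq C\nu\chi$. So for a solution of $\Div(P\nabla u)=\Div F$ on $Z$, Lemma \ref{l:cacc} gives
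\begin{equation}\label{e:B}
\|u\|^2_{\mathcal B}\leq C\sup_{s\geq1}\frac{\|u(s)\|^2}{w(s)^2}+C\int_1^\infty\frac{\bar\eta}{\nu w^2}\|F(s)\|^2ds .
\end{equation}
In particular, an $I$-harmonic or $A_S$-harmonic function lies in $\mathcal B$ if and only if $\|u(s)\|=O(w)$.

\emph{Step 2: a contraction.} In this step the constants do not depend on $S$. Let $v\in\mathcal B$ and $F=B_S\nabla v$, and let $f_k$ be given by Proposition \ref{p:first-order}. Since $F=0$ on $\{s\leq S\}$, inequality \eqref{e:key} shows that each $f_k$ vanishes on $[1,S]$. For large $S$, the function $(s^a\bar\eta\nu w^2)^{-1}$ is nonincreasing on $[S,\infty)$, because $\bar\eta w$ and $\nu w$ are nondecreasing there. Extend it by a constant to $[1,S]$ and use it in \eqref{e:key}. As $|F|\leq C\bar\eta|\nabla v|$, we obtain
\[
\sum_k\int_S^\infty\frac{f_k^2}{\bar\eta\nu w^2}\,ds\leq\int_S^\infty\frac{\|F(s)\|^2}{\bar\eta\nu w^2}\,ds\leq C\|v\|_{\mathcal B}^2 .
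\]
Put $I_k=\int_1^\infty|f_k|w^{-1}ds$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:Ik}
\sum_kI_k^2\leq CE(S)\|v\|^2_{\mathcal B}.
\end{equation}

Define $u_k$ by \eqref{e:solution}, with $s_k$ and $R_k$ as in Lemma \ref{l:peak}. Then
\[
\frac{u_k(s)}{w(s)}=\int_{s_k}^s\frac{R_k(s)}{R_k(\sigma)}\,\frac{f_k(\sigma)}{w(\sigma)}\,d\sigma ,
\]
so $|u_k|\leq CI_kw$ by \eqref{e:peak}. Moreover $u_k/w\to0$ as $s\to\infty$. If $s_k=\infty$, this holds because the integral is bounded by a multiple of the tail of $I_k$. If $s_k<\infty$, it follows from $R_k\to0$ and dominated convergence.

Put $Kv=\sum u_k\vf_k$. By \eqref{e:Ik} and dominated convergence in $k$,
\begin{equation}\label{e:little-o}
\|Kv(s)\|=o(w(s)).
\end{equation}
By Proposition \ref{p:first-order} we have $Kv\in H^1_{loc}$ and $\Div\nabla Kv=\Div(B_S\nabla v)$. Estimates \eqref{e:B} and \eqref{e:Ik} give
\[
\|Kv\|^2_{\mathcal B}\leq C\big(E(S)+\bar\eta(S)^2\big)\|v\|_{\mathcal B}^2 .
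\]
Fix $S$ so large that the linear operator $K$ has norm at most $\frac12$ on $\mathcal B$.

\emph{Step 3: the bijection.} A function $v\in\mathcal B$ is $A_S$-harmonic if and only if $v-Kv$ is $I$-harmonic. By Step 1, $(1-K)^{-1}$ therefore maps $\mathcal H_w(\Ca)$ bijectively onto the $A_S$-harmonic functions with $\|v(s)\|=O(w)$. If $v=(1-K)^{-1}h$, then $v-h=Kv$ satisfies \eqref{e:little-o}. By \eqref{e:slow}, the bijection $\mathcal P$ of Lemma \ref{l:transfer} changes a function by $O(\sqrt s)=o(w)$ in $L^2(Y)$. Hence $\mathcal T=\mathcal P(1-K)^{-1}$ has the required properties.
\end{proof}

\section{The critical growth and its sharpness}\label{s:endpoint}

\begin{proof}[Proof of Theorem \ref{t:endpoint}(1)]
The weight $w_i$ is admissible, and for this weight \eqref{e:dini-w} is equivalent to \eqref{e:dini}. By \eqref{e:model-harmonic} and \eqref{e:G-asymp}, the space $\mathcal H_{w_i}(\Ca)$ is spanned by the $G_k\vf_k$ with $j_k=0$ and $\mu_k\leq\beta_i^2$. So Theorem \ref{t:asymptotic} gives $\dim\mathcal H_{w_i}(X)=N(\delta_i)$. By Lemma \ref{l:local}, $\mathcal H_{w_i}(X)$ is contained in the space $V_{\beta_i}$ of Section \ref{s:liouville}. The dimensions agree, so the two spaces are equal.

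Thus every $u\in V_{\beta_i}$ has the form $\mathcal Th$. By \eqref{e:G-asymp}, $u/w_i$ converges in $L^2(Y)$ to an element $\Lambda u$ of the $\lambda_i$-eigenspace of $D$, and the linear map $\Lambda$ is onto this eigenspace. By Lemma \ref{l:local} the functions $u(s,\cdot)/w_i(s)$ are bounded in $C^{0,\alpha}(Y)$, so the convergence is uniform.

The kernel of $\Lambda$ has dimension $\#\{l:\delta_l<\delta_i\}$. It contains the harmonic functions with $\gamma<\delta_i$, and by Theorem \ref{t:liouville} these form a space of the same dimension. Hence $\Lambda u\neq0$ exactly when $\gamma(u)=\delta_i$.

Finally, let $u\not\equiv0$ be harmonic with $\liminf M_u/w_1=0$. Then $\gamma(u)\leq\delta_1$, and equality is excluded by what we have just proved. So $\gamma(u)=0$ and $u$ is constant.
\end{proof}

The converse is obtained by shortening the radial direction.

\begin{proposition}\label{p:example}
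Let $k\geq1$, and let $\eta_0$ be positive and nonincreasing with $\int^\infty\eta_0\,d\log G_k=\infty$. Then $X$ carries a complete metric $g'$, with $|g'-g_{\Ca}|_{g_{\Ca}}\leq\eta_0$ near infinity, such that
\begin{enumerate}
\item there is a nonconstant $g'$-harmonic function with $\|u(s)\|=o(G_k)$;
\item no $g'$-harmonic function satisfies $\|(u-G_k\vf_k)(s)\|=o(G_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\eta_0$ is defined on $[1,\infty)$ and $\eta_0\leq1$. By mollification, choose a smooth $\eta_1$ with $\frac12\eta_0(s+1)\leq\eta_1(s)\leq\frac12\eta_0(s)$. Lemma \ref{l:rho} gives $\rho_k(s+1)\sim\rho_k(s)$, so $\int^\infty\eta_1\rho_k\,ds=\infty$. Put $\vartheta=1-\eta_1$, and let $g'$ be any metric on $X$ which near infinity equals
\[
z\Big(\vartheta^2ds^2+g_D+\frac4{n^2s^2}\Theta^2\Big).
\]
It is complete, and $|g'-g_{\Ca}|_{g_{\Ca}}=1-\vartheta^2\leq\eta_0$ near infinity. Its coefficient field $A$ is $\vartheta^{-1}$ on $\p_s$ and $\vartheta$ along $Y$. So the variables still separate, and the $k$-th mode satisfies
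\begin{equation}\label{e:perturbed}
(s^a\vartheta^{-1}v')'=s^a\vartheta q_kv .
\end{equation}

Let $v$ be the solution with $v(1)=1$ and $v'(1)=0$. It is positive and increasing, and $r=v'/(\vartheta v)$ satisfies
\[
r'+\frac asr=\vartheta(q_k-r^2),\qquad r(1)=0 .
\]
Since $\rho_k^2\leq q_k$ and $\vartheta\leq1$, equation \eqref{e:riccati} shows that $\rho_k$ is a supersolution of this problem. Hence $r\leq\rho_k$, and
\begin{equation}\label{e:smaller}
\frac{v(s)}{G_k(s)}\leq\exp\Big(-\int_1^s\eta_1\rho_k\,d\sigma\Big)\longrightarrow0 .
\end{equation}
The function $s^av'/\vartheta$ is increasing, so $\vartheta/(s^av^2)\leq C_kv'/v^2$ for $s\geq2$. The right side is integrable, so the second solution $v\int_1^s\vartheta\sigma^{-a}v^{-2}d\sigma$ is $O(v)$. Thus every solution of \eqref{e:perturbed} is $O(v)=o(G_k)$. This proves (2).

For (1), fix a large $S$. Let $\tilde v$ equal $G_k$ on $[1,S]$, and continue it as a solution of \eqref{e:perturbed} with $\tilde v'(S+)=\vartheta(S)G_k'(S)$. Then $\tilde v\vf_k$ is a nonconstant $A_S$-harmonic function on $Z$, and $\tilde v=O(v)$. By Lemma \ref{l:transfer}, $u=\mathcal P(\tilde v\vf_k)$ is nonconstant and harmonic on $(X,g')$, and $\|u(s)\|=O(v+\sqrt s)=o(G_k)$.
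\end{proof}

\begin{proof}[Proof of Theorem \ref{t:endpoint}(2)]
Choose $k$ with $j_k=0$ and $\mu_k=\beta_1^2$. Then $G_k\sim b_kw_1$ and $\rho_k\to\beta_1$, so Proposition \ref{p:example} applies. It gives a nonconstant harmonic function with $\|u(s)\|=o(w_1)$, and Lemma \ref{l:local} gives $M_u=o(w_1)$.
\end{proof}

\begin{remark}\label{r:constant}
Keep this $k$ and let $\eta_0\in(0,1]$ be constant. Then $\eta_1=\eta_0/2$, and \eqref{e:smaller} gives $v\leq G_k^{1-\eta_0/2}$. So the nonconstant harmonic function above is $O(e^{\epsilon z^{n/2}})$ with $\epsilon=(1-\eta_0/2)\delta_1<\delta_1$. Thus Theorem \ref{t:liouville} fails if $g-g_{\Ca}$ is only assumed to be small at infinity, however small the bound.
\end{remark}

\end{document}
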